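\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bbR{\mathbb{R}}
\def\eps{\varepsilon}

\title{Improved Algorithms for Dilation-Optimally\\ Augmenting Trees and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph on $n$ points of a metric space. The best shortcut problem asks for the edge whose insertion gives $G$ the smallest dilation. The best known time bounds, both from 2008, are $O(n^3\log n)$ in general and $O(n^2\log n)$ for paths. We solve the problem exactly in $O(n\log^3 n)$ expected time for trees in the Euclidean plane, in optimal $O(n^2)$ expected time for trees in any metric space, and in $O(n^{2.997})$ expected time for arbitrary graphs. The algorithms for trees rest on a Helly-type property: the optimum is determined by a constant number of pairs of vertices.
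\end{abstract}

\noindent\textbf{Keywords:} dilation, stretch factor, shortcuts, augmenting trees, metric space

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected graph whose vertex set $V$ consists of $n\geq 2$ distinct points of a metric space. We wish to insert one edge into $G$ so that the worst detour in the network becomes as small as possible. A precise statement follows.

We write $|xy|$ for the metric distance between $x,y\in V$, and we assume that it is available in constant time. An edge $xy$ has length $|xy|$, and $d(x,y)$ is the length of a shortest path in $G$ between $x$ and $y$. The \emph{stretch} of two distinct vertices $x,y$ is $d(x,y)/|xy|$. The \emph{dilation} of $G$, also called its stretch factor, is the largest stretch of any pair. A \emph{shortcut} is an edge $uv$ with $u,v\in V$, and $G+uv$ is the graph with this edge inserted. The \emph{best shortcut problem} is to find a shortcut that minimizes the dilation of $G+uv$.

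Farshi, Giannopoulos, and Gudmundsson~\cite{FGG08} introduced the problem for Euclidean graphs and solved it in $O(n^4)$ time. Wulff-Nilsen~\cite{WN10} lowered the bound to $O(n^3\log n)$ in any metric space, and Luo and Wulff-Nilsen~\cite{LW08} obtained $O(n^2\log n)$ time for paths. To our knowledge these bounds have not been improved. In particular, no subcubic algorithm was known for trees, and no subquadratic one for paths in the plane. We prove the following.
\begin{itemize}
\item For a tree in the Euclidean plane, a best shortcut can be found in $O(n\log^3 n)$ expected time (Theorem~\ref{thm:trees}). The time is subquadratic in every fixed dimension (Corollary~\ref{cor:highdim}).
\item For a tree in any metric space, $O(n^2)$ expected time and $O(n)$ space suffice (Theorem~\ref{thm:trees}). This is optimal, even for paths (Theorem~\ref{thm:query}).
\item For any graph in any metric space, $O(n^{2.997})$ expected time suffices (Theorem~\ref{thm:general}). The algorithm is a reduction to the $(\min,+)$-product. Conversely, the problem is at least as hard as detecting a negative triangle (Theorem~\ref{thm:hard}).
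\end{itemize}
Our algorithms are randomized and always return an optimal edge. The algorithm of~\cite{WN10}, in contrast, is deterministic and also reports the dilation obtained from every other shortcut.

\subsection{Related Work}

Farshi et al.~\cite{FGG08} also gave a $(2+\eps)$-approximation for Euclidean graphs with $m$ edges that takes $O(nm+n^2\log n)$ time when $\eps$ and the dimension are fixed. Luo and Wulff-Nilsen~\cite{LW08} gave an exact algorithm with linear space and $O(n^4\log n/\sqrt m)$ time. The version with $k$ new edges is among the open problems in the book of Narasimhan and Smid~\cite{NS07}. For it, Gudmundsson and Wong~\cite{GW22} obtained an $O(k)$-approximation, and Buchin et al.~\cite{BBGW24} obtained bicriteria approximations. Ahn et al.~\cite{AFKSW10} studied the deletion of one edge from a polygonal cycle.

Merely computing the dilation of a given tree in the plane takes $O(n\log^2 n)$ expected time with the algorithm of Agarwal et al.~\cite{AKKLMSS08}. Our bound for optimizing over all $\Theta(n^2)$ shortcuts is larger by one logarithmic factor.

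If the objective is the diameter, near-linear algorithms are known for paths~\cite{GGKSS19} and for trees~\cite{Bilo22}. They use the fact that some optimal edge has both ends on a longest path, along which the relevant distances change monotonically. For dilation, each pair of vertices has its own distance budget, and the best edge may have to serve several pairs in different branches of the tree.

Alman and Vassilevska Williams~\cite{AV26} recently showed that the $(\min,+)$-product of two real $n\times n$ matrices can be computed in $O(n^{2.998})$ expected time. Barouch Essayag and Zabokritskiy~\cite{BZ26} obtained deterministic $O(n^{2.9931})$ time. We use these results as black boxes, and only for general graphs.

\subsection{Our Approaches}

Fix a target dilation $t$. Every pair of vertices whose stretch exceeds $t$ places a constraint on the new edge. There can be $\Theta(n^2)$ constraints and $\Theta(n^2)$ candidate edges, and near-linear time does not allow us to list either set.

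For a tree, we first find one tree edge that separates all the pairs that matter. This fixes the direction in which each pair must travel through the shortcut. We then show that any set of the resulting constraints is equivalent to at most four of them. The reason is algebraic: tree distances are the growth exponents of the entries of a matrix of rank two, so sums of two tree distances come from a matrix of rank at most four.

This property makes Clarkson's reweighting method~\cite{Clarkson95} applicable. It remains to solve the problem for a small set of source vertices, and to find the vertices that a given solution serves badly. In the plane, both tasks reduce to weighted nearest neighbor queries.

In a general graph, the direction in which a pair uses the shortcut varies from one shortcut to another. We express it by one comparison of distances and resolve these comparisons in blocks, so that all shortcuts can be tested together by $(\min,+)$-products.

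Section~\ref{sec:pre} collects notation and tools. Sections~\ref{sec:decision} and~\ref{sec:opt} treat the decision and optimization problems on trees. Section~\ref{sec:general} deals with general graphs, and Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}
\label{sec:pre}

We work on the real RAM, with square roots in the Euclidean case. It is convenient to allow a shortcut $uv$ that is already an edge of $G$ or has $u=v$. Such a shortcut changes nothing. Since inserting an edge never increases the dilation, the optimum is unaffected.

Let $d_{uv}$ be the distance in $G+uv$, let $D(u,v)$ be the dilation of $G+uv$, and let $\lambda^*=\min_{u,v}D(u,v)$. Define
\[
\ell_{uv}(x,y)=d(x,u)+|uv|+d(v,y).
\]
The order of $u$ and $v$ matters here. A shortest path uses the new edge at most once, which gives the following.

\begin{observation}\label{obs:dist}
$d_{uv}(x,y)=\min\{d(x,y),\,\ell_{uv}(x,y),\,\ell_{vu}(x,y)\}$.
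\end{observation}

From here until the end of Section~\ref{sec:opt}, $G$ is a tree $T$. In the plane its edges may cross. After $O(n)$ preprocessing for lowest common ancestors~\cite{BF00}, any distance $d(x,y)$ takes constant time. Tree distances satisfy the \emph{four-point condition}
\[
d(a,b)+d(c,e)\leq\max\{d(a,c)+d(b,e),\ d(a,e)+d(b,c)\}.
\]
The next lemma is the folklore double sweep for farthest vertices, with weights added.

\begin{lemma}\label{lem:two}
Given a nonempty list $L$ of entries $(y,\omega)\in V\times\bbR$, we can find in $O(|L|)$ time two entries $(y_1,\omega_1)$ and $(y_2,\omega_2)$, possibly equal, such that for every $v\in V$,
\[
\max_{(y,\omega)\in L}\bigl(d(v,y)+\omega\bigr)=\max\{d(v,y_1)+\omega_1,\ d(v,y_2)+\omega_2\}.
\]
\end{lemma}
\begin{proof}
Fix any vertex $o$. Let $(y_1,\omega_1)$ maximize $d(o,y)+\omega$, and let $(y_2,\omega_2)$ maximize $d(y_1,y)+\omega$. We claim that every entry $(y,\omega)$ satisfies
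\begin{equation}\label{eq:two}
d(y,y_1)+\omega\leq d(y_1,y_2)+\omega_2
\qquad\text{and}\qquad
d(y,y_2)+\omega\leq d(y_1,y_2)+\omega_1 .
\end{equation}
The first inequality holds by the choice of $y_2$. For the second, the four-point condition bounds $d(y,y_2)+d(o,y_1)$ by $d(o,y)+d(y_1,y_2)$ or by $d(y,y_1)+d(o,y_2)$. In the former case, add $\omega$ and use $d(o,y)+\omega\leq d(o,y_1)+\omega_1$. In the latter case, add $\omega$, use the first inequality, and then use $d(o,y_2)+\omega_2\leq d(o,y_1)+\omega_1$.

Now take any $v$. The sum $d(v,y)+d(y_1,y_2)$ is at most $d(v,y_1)+d(y,y_2)$ or at most $d(v,y_2)+d(y,y_1)$. Adding $\omega$ and applying~\eqref{eq:two} finishes the proof.
\end{proof}

Geometry enters only through additively weighted Voronoi diagrams with point location.

\begin{lemma}[\cite{Fortune87,EGS86}]\label{lem:voronoi}
Given $m$ points $y$ in the plane with real weights $\omega(y)$, we can build in $O(m\log m)$ time a structure of size $O(m)$ that returns $\min_y(|py|+\omega(y))$ for any query point $p$ in $O(\log m)$ time.
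\end{lemma}

We call this a \emph{Voronoi structure}.

\section{The Decision Problem on Trees}
\label{sec:decision}

This section describes the shortcuts that achieve a given dilation $t$. We begin by removing the choice of direction in Observation~\ref{obs:dist}.

\subsection{Splitting the Tree}

We say that $uv$ \emph{shortens} a pair $\{x,y\}$ if $d_{uv}(x,y)<d(x,y)$.

\begin{lemma}\label{lem:mid}
For any $u\neq v$, the tree path from $u$ to $v$ has an edge $e$ with the following property. Every pair shortened by $uv$ consists of a vertex $x$ on $u$'s side of $e$ and a vertex $y$ on $v$'s side, and $d_{uv}(x,y)=\ell_{uv}(x,y)$.
\end{lemma}
\begin{proof}
Let $L=d(u,v)$. For a vertex $x$, consider the vertex of the path that is nearest to $x$ in $T$. Let $h(x)$ be its distance from $x$, and let $p(x)$ be its distance from $u$. Take a shortened pair, named so that $\delta=p(y)-p(x)\geq 0$, and put $h=h(x)+h(y)$. Then
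\[
d(x,y)\leq h+\delta,\qquad \ell_{uv}(x,y)=h+L-\delta+|uv|,\qquad \ell_{vu}(x,y)=h+L+\delta+|uv|.
\]
Only $\ell_{uv}(x,y)$ can be smaller than $d(x,y)$, and this requires $\delta>L/2$. Hence $p(x)<L/2<p(y)$. The edge $e=ab$ of the path with $p(a)<L/2\leq p(b)$ has the stated property.
\end{proof}

For an edge $e$ of $T$, let $\mu(e)$ be the largest stretch of a pair that $e$ does not separate, or $0$ if there is no such pair. Fix an edge $e^*$ that minimizes $\mu$. Let $X$ and $Y$ be the vertex sets of the two components of $T-e^*$.

\begin{definition}
For an ordered pair $(u,v)\in V\times V$, vertices $x\in X$ and $y\in Y$, and a set $R\subseteq X$, define
\[
s_{uv}(x,y)=\frac{\min\{d(x,y),\,\ell_{uv}(x,y)\}}{|xy|}
\qquad\text{and}\qquad
S_R(u,v)=\max_{x\in R,\ y\in Y}s_{uv}(x,y),
\]
with $S_\emptyset=0$.
\end{definition}

We do not require $u\in X$ or $v\in Y$. By the triangle inequality, $s_{uv}(x,y)\geq 1$.

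\begin{lemma}\label{lem:split}
$\lambda^*=\max\{\mu(e^*),\ \min_{u,v}S_X(u,v)\}$, and every minimizer of $S_X$ is a best shortcut.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:dist}, $D(u,v)\leq\max\{\mu(e^*),S_X(u,v)\}$ for all $(u,v)$. So it suffices to show that $\mu(e^*)\leq\lambda^*$ and $\min S_X\leq\lambda^*$.

Let $uv$ be a best shortcut with $u\neq v$, and let $e$ be the edge given by Lemma~\ref{lem:mid}. A pair that $e$ does not separate is not shortened. Thus $\lambda^*\geq\mu(e)\geq\mu(e^*)$.

Call a pair \emph{bad} if its stretch in $T$ exceeds $\lambda^*$. Every bad pair is shortened by $uv$ and is separated by both $e$ and $e^*$. If $e\neq e^*$, then deleting both edges leaves a middle component and two outer components, and every bad pair has one vertex in each outer component. Therefore, whether or not $e=e^*$, the vertices of $X$ that occur in bad pairs all lie on one side of $e$. Exchange the names $u$ and $v$ if necessary, so that this is $u$'s side.

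For a bad pair $(x,y)\in X\times Y$, Lemma~\ref{lem:mid} now gives $s_{uv}(x,y)=d_{uv}(x,y)/|xy|\leq\lambda^*$. Every other pair in $X\times Y$ has $s_{uv}(x,y)\leq d(x,y)/|xy|\leq\lambda^*$. Hence $S_X(u,v)\leq\lambda^*$.
\end{proof}

\begin{lemma}\label{lem:findsplit}
The edge $e^*$ and the value $\mu(e^*)$ can be computed in $O(n^2)$ time and $O(n)$ space. In the plane they can be computed in $O(n\log^3 n)$ expected time.
\end{lemma}
\begin{proof}
Find a pair of maximum stretch, and let $z_0,\ldots,z_k$ be its tree path. An edge off this path has the largest possible value of $\mu$, so we need only consider the edges $e_i=z_{i-1}z_i$. We have $\mu(e_i)=\max\{a_i,b_i\}$, where $a_i$ and $b_i$ are the dilations of the components of $T-e_i$ that contain $z_0$ and $z_k$, respectively. (A single vertex has dilation $0$.) The sequence $a_i$ is nondecreasing and the sequence $b_i$ is nonincreasing.

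In a general metric space, label each vertex with the index of its nearest path vertex in $T$. One pass over all pairs finds, for each $j$, the largest stretch among pairs whose larger label is $j$, and among pairs whose smaller label is $j$. Prefix and suffix maxima of these two arrays give all $a_i$ and $b_i$.

In the plane, we find where the two sequences cross by binary search, using $O(\log n)$ computations of the dilation of a subtree. Each takes $O(n\log^2 n)$ expected time by the method of Agarwal et al.~\cite{AKKLMSS08}. We recall it to make clear that crossing edges do no harm.

Split a tree with $m\geq 3$ vertices at a centroid $g$ into two subtrees that share only $g$ and have at most two thirds of the edges each. Handle both recursively. What remains is to maximize $(d(x,g)+d(g,y))/|xy|$ over $x\in P$ and $y\in Q$, for two disjoint sets $P$ and $Q$. A Voronoi structure on $Q$ with weights $-d(g,y)/t$ compares this maximum with any $t>0$ in $O(m\log m)$ time. Halving both $P$ and $Q$ expresses it as the maximum of four subproblems of half the size. Chan's theorem~\cite{Chan99} applies to any problem that decomposes in this way into a constant number of subproblems, each smaller by a constant factor. It turns the $O(m\log m)$ decision time into $O(m\log m)$ expected time for finding the maximum and a pair attaining it. The recursion adds one logarithmic factor.
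\end{proof}

\subsection{Four Constraints Suffice}

The next lemma uses two ideas from tropical geometry. Tree metrics can be lifted to matrices of rank two~\cite{SS04}, and the rank of a lift bounds the size of a submatrix with a unique optimal assignment~\cite{DSS05}. We give a direct proof.

\begin{lemma}\label{lem:rank}
Let $x_i,y_i,u_i,v_i$, for $1\leq i\leq k$, be vertices of $T$, not necessarily distinct. Suppose that the identity is the only permutation $\pi$ that maximizes
\[
E(\pi)=\sum_{i=1}^k\bigl(d(x_i,u_{\pi(i)})+d(y_i,v_{\pi(i)})\bigr).
\]
Then $k\leq 4$.
\end{lemma}
\begin{proof}
Root $T$, and let $h(p)$ be the distance of $p$ from the root. Attach two new leaves $p^-$ and $p^+$ to each vertex $p$. Assign distinct real numbers $c_e$ to all edges $e$, old and new. For a real number $z>1$ and a new leaf $w$, let
\[
\xi(w)=\sum_{e}c_e\,z^{-2h(\mathrm{top}(e))},
\]
where $e$ runs over the path from the root to $w$, and $\mathrm{top}(e)$ is the end of $e$ nearer the root.

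Let $p$ and $q$ be vertices of $T$, possibly equal, with lowest common ancestor $g$. The root paths of $p^-$ and $q^+$ agree up to $g$ and then take different edges $e$ and $e'$. All later edges start strictly deeper than $g$. As $z\to\infty$, it follows that
\[
N(p,q):=z^{h(p)+h(q)}\bigl(\xi(p^-)-\xi(q^+)\bigr)=(c_e-c_{e'}+o(1))\,z^{d(p,q)},
\qquad c_e-c_{e'}\neq 0 .
\]
For each $z$, the matrix $N$ is the difference of two matrices of rank at most one. Hence the $k\times k$ matrix $A$ with $A_{ij}=N(x_i,u_j)\,N(y_i,v_j)$ is a sum of four matrices of rank at most one.

In the expansion of $\det A$, the term of a permutation $\pi$ is a nonzero constant times $(1+o(1))z^{E(\pi)}$. The term of the identity dominates all others, so $\det A\neq 0$ for large $z$. Thus $k=\operatorname{rank}A\leq 4$.
\end{proof}

We need both strict and non-strict thresholds, so let $\lhd$ stand for either $<$ or $\leq$. For $t>0$, define the set of \emph{feasible} pairs
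\[
F_R(t,\lhd)=\{(u,v)\in V\times V : S_R(u,v)\lhd t\}.
\]
This set can only shrink when $R$ grows.

\begin{lemma}\label{lem:four}
For every $R\subseteq X$, $t>0$, and $\lhd$, there is a set $B\subseteq R$ with $|B|\leq 4$ and $F_B(t,\lhd)=F_R(t,\lhd)$.
\end{lemma}
\begin{proof}
Let $B=\{x_1,\ldots,x_k\}$ be an inclusion-minimal subset of $R$ with the same feasible pairs. For each $i$, some pair $(u_i,v_i)$ is feasible for $B\setminus\{x_i\}$ but not for $B$. Choose $y_i\in Y$ for which $s_{u_iv_i}(x_i,y_i)\lhd t$ fails. Then both $d(x_i,y_i)\lhd t|x_iy_i|$ and $\ell_{u_iv_i}(x_i,y_i)\lhd t|x_iy_i|$ fail.

For $j\neq i$ we have $x_i\in B\setminus\{x_j\}$, and so $s_{u_jv_j}(x_i,y_i)\lhd t$. The term $d(x_i,y_i)$ of the minimum cannot be the reason. Therefore $\ell_{u_jv_j}(x_i,y_i)\lhd t|x_iy_i|$.

Consider the matrix
\[
M_{ij}=d(x_i,u_j)+d(y_i,v_j)+|u_jv_j|-t|x_iy_i| .
\]
We have shown that $M_{ij}\lhd 0$ holds exactly when $i\neq j$. In either meaning of $\lhd$, this gives $M_{ii}>M_{ij}$ for all $j\neq i$. So the identity is the only maximizer of $\sum_iM_{i\pi(i)}$. This sum differs from $E(\pi)$ by a quantity that does not depend on $\pi$. Lemma~\ref{lem:rank} yields $k\leq 4$.
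\end{proof}

\subsection{Testing Feasibility}

Lemma~\ref{lem:four} will be used only in the analysis, and we never compute the set $B$. To test feasibility we apply Lemma~\ref{lem:two} twice.

\begin{lemma}\label{lem:prepare}
Given a nonempty set $R\subseteq X$, $t>0$, and $\lhd$, we can do the following after $O(|R|n)$ preprocessing time, in $O(n)$ space. For any $u\in V$, we obtain in $O(|R|)$ time a function $\varphi_u$ such that
\[
S_R(u,v)\lhd t\iff |uv|+\varphi_u(v)\lhd 0\qquad\text{for all }v\in V.
\]
The function is either identically $-\infty$ or of the form $\max\{d(v,y_1)+\omega_1,\ d(v,y_2)+\omega_2\}$.
\end{lemma}
\begin{proof}
Call $(x,y)\in R\times Y$ \emph{active} if $d(x,y)\lhd t|xy|$ fails. The equivalence holds for
\[
\varphi_u(v)=\max_{(x,y)\text{ active}}\bigl(d(x,u)+d(v,y)-t|xy|\bigr),
\]
where an empty maximum is $-\infty$. In the preprocessing, take each $x\in R$ in turn and apply Lemma~\ref{lem:two} to the entries $(y,-t|xy|)$ of its active pairs, if it has any. Keep only the two pairs selected. This leaves at most $2|R|$ pairs and changes none of the functions $\varphi_u$. Given $u$, apply Lemma~\ref{lem:two} to the entries $(y,\,d(x,u)-t|xy|)$ of the pairs that were kept.
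\end{proof}

The \emph{row test} for $u$ asks whether some $v\in V$ satisfies $|uv|+\varphi_u(v)\lhd 0$. Let $\tau$ be the time for one row test once $\varphi_u$ is known. Trying every $v$ gives $\tau=O(n)$.

\begin{lemma}\label{lem:row}
In the plane, $\tau=O(\log^2 n)$ after a preprocessing of $T$ that takes $O(n\log^2 n)$ time and $O(n\log n)$ space and is independent of $R$, $t$, and $\lhd$.
\end{lemma}
\begin{proof}
Compute a centroid decomposition of $T$. For each centroid $g$, let $V_g$ be the vertex set of its component, and build a Voronoi structure on $V_g$ with weights $d(v,g)$. For any vertices $u$ and $a$,
\begin{equation}\label{eq:centroid}
\min_{v\in V}\bigl(|uv|+d(v,a)\bigr)=\min_{g:\ a\in V_g}\Bigl(d(a,g)+\min_{v\in V_g}\bigl(|uv|+d(v,g)\bigr)\Bigr).
\end{equation}
Indeed, $d(v,a)\leq d(v,g)+d(g,a)$ always holds. Equality holds for the first centroid chosen on the path from $a$ to $v$, and its component contains both $a$ and $v$. The right side has $O(\log n)$ terms, so it can be evaluated in $O(\log^2 n)$ time.

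The row test is trivial if $\varphi_u=-\infty$. If $|\omega_1-\omega_2|\geq d(y_1,y_2)$, then one term of $\varphi_u$ dominates the other everywhere, and one evaluation of~\eqref{eq:centroid} suffices.

Otherwise, regard the edges as segments. There is a point $c$ on the tree path from $y_1$ to $y_2$ with $d(c,y_1)+\omega_1=d(c,y_2)+\omega_2$. Call this value $\rho$. For every $v$, the point $c$ lies on the path from $v$ to $y_1$ or on the path from $v$ to $y_2$. Hence $\varphi_u(v)=d(v,c)+\rho$. Ancestor jump pointers locate an edge $a_1a_2$ containing $c$ in $O(\log n)$ time. Every vertex $v$ has $d(v,c)=\min_{i=1,2}(d(v,a_i)+d(a_i,c))$, so two evaluations of~\eqref{eq:centroid} answer the test.
\end{proof}

\begin{theorem}
For a tree in any metric space, whether $\lambda^*\leq t$ can be decided deterministically in $O(n^2)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Compute $e^*$ by Lemma~\ref{lem:findsplit}, and reject if $t<\max\{1,\mu(e^*)\}$. Otherwise apply Lemma~\ref{lem:prepare} with $R=X$ and $\leq$, and run the row test for every $u$. By Lemma~\ref{lem:split}, $\lambda^*\leq t$ exactly when one of these tests succeeds.
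\end{proof}

\section{The Optimization Problem on Trees}
\label{sec:opt}

By Lemma~\ref{lem:split}, we have to minimize $S_X$. Number the vertices arbitrarily in order to break ties.

\begin{definition}
For a nonempty set $R\subseteq X$, the \emph{solution} $\sigma(R)$ is the lexicographically smallest triple $(S_R(u,v),u,v)$ over all $(u,v)\in V\times V$. A vertex $x\in X$ \emph{violates} a triple $(t,u,v)$ if $S_{\{x\}}(u,v)>t$.
\end{definition}

No vertex of $R$ violates $\sigma(R)$. We first compute solutions of small sets and their violators, and then we derive $\sigma(X)$ by sampling.

\subsection{Computing $\sigma(R)$ and Its Violators}

\begin{lemma}\label{lem:small}
$\sigma(R)$ can be computed in $O(n\tau+|R|\,n\log^2 n)$ expected time, with $O(n)$ additional space.
\end{lemma}
\begin{proof}
We maintain the smallest value $t$ of $S_R$ seen so far, starting from an arbitrary pair. We also maintain the preprocessing of Lemma~\ref{lem:prepare} for $t$ and $<$.

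Go through the vertices $u$ in random order. For each one, compute $\varphi_u$ and run the row test. If it succeeds, go through all $v$ in a fresh random order, checking $S_R(u,v)<t$ in constant time each. Whenever a check succeeds, make an \emph{update}: set $t$ to $S_R(u,v)$, computed directly, and redo the preprocessing and $\varphi_u$. An update takes $O(|R|n)$ time. After $u$ has been handled, $t\leq\min_vS_R(u,v)$. So at the end $t=\min S_R$.

The row test for the $i$-th vertex $u$ succeeds only if $\min_vS_R(u,v)$ is strictly smaller than the corresponding minima of all earlier vertices. This has probability at most $1/i$. Likewise, within one row the $j$-th vertex $v$ causes an update with probability at most $1/j$. In expectation, therefore, $O(\log n)$ rows are scanned and $O(\log^2 n)$ updates are made. The remaining work is $O(|R|+\tau)$ for each $u$.

Finally, preprocess for $t$ and $\leq$. Find the lowest-numbered $u$ that passes the row test, and then the lowest-numbered $v$ with $S_R(u,v)\leq t$.
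\end{proof}

\begin{lemma}\label{lem:violators}
The violators of a triple $(t,u,v)$ with $t>0$ can be found in $O(n^2)$ time and $O(n)$ space. In the plane they can be found in $O(n\log^2 n)$ time and $O(n\log n)$ space.
\end{lemma}
\begin{proof}
The first bound comes from evaluating $s_{uv}$ on all of $X\times Y$.

For the second, let $p$ be an end of $e^*$, so that $d(x,y)=d(x,p)+d(p,y)$ on $X\times Y$. Sort $Y$ by the key $d(p,y)-d(v,y)$. We have $d(x,y)\leq\ell_{uv}(x,y)$ exactly when the key of $y$ is at most $d(x,u)+|uv|-d(x,p)$. Thus each $x\in X$ splits the sorted list into a prefix $Y_1$ and a suffix $Y_2$, and $x$ is a violator if and only if
\[
\min_{y\in Y_1}\Bigl(|xy|-\frac{d(p,y)}{t}\Bigr)<\frac{d(x,p)}{t}
\qquad\text{or}\qquad
\min_{y\in Y_2}\Bigl(|xy|-\frac{d(v,y)}{t}\Bigr)<\frac{d(x,u)+|uv|}{t}.
\]
Build a balanced binary tree over the sorted list. At each node store two Voronoi structures for the vertices below it, one for each of the two weight functions. This takes $O(n\log^2 n)$ time. A prefix or suffix is covered by $O(\log n)$ nodes, so each $x$ takes $O(\log^2 n)$ time.
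\end{proof}

\subsection{Computing $\sigma(X)$}

\begin{observation}\label{obs:basis}
Every nonempty set $R\subseteq X$ has a subset $B$ with $|B|\leq 8$ such that $\sigma(R')=\sigma(R)$ whenever $B\subseteq R'\subseteq R$.
\end{observation}
\begin{proof}
Let $t=\min S_R$, so that $t\geq 1$. Let $B$ be the union of the two sets that Lemma~\ref{lem:four} gives for $<$ and for $\leq$. For $B\subseteq R'\subseteq R$, monotonicity yields $F_{R'}(t,<)=F_R(t,<)=\emptyset$ and $F_{R'}(t,\leq)=F_R(t,\leq)$. So $S_{R'}$ and $S_R$ have the same minimum and the same minimizers.
\end{proof}

We call such a set $B$ a \emph{basis} of $R$. Fix a basis $B^*$ of $X$.

\begin{observation}\label{obs:hit}
Let $R\subseteq X$ be nonempty. If no vertex of $B^*$ violates $\sigma(R)$, then $\sigma(R)=\sigma(X)$.
\end{observation}
\begin{proof}
Let $\sigma(R)=(t,u,v)$. We have $S_{R\cup B^*}\geq S_R$ everywhere, with equality at $(u,v)$. Hence $\sigma(R)=\sigma(R\cup B^*)$, which equals $\sigma(X)$ by the definition of a basis.
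\end{proof}

The rest of the argument follows Clarkson~\cite{Clarkson95}, with the sampling analysis of G\"artner and Welzl~\cite{GW01}. We include it because the two settings need different parameters.

\begin{lemma}\label{lem:sample}
Give the vertices of $X$ positive weights with total $W$. Let $R$ be the set obtained from $r\geq 1$ independent draws, each with probabilities proportional to the weights. The expected total weight of the violators of $\sigma(R)$ is at most $8W/(r+1)$.
\end{lemma}
\begin{proof}
Make $r+1$ draws $x_1,\ldots,x_{r+1}$, and let $B$ be a basis of the set drawn. Call an index $i$ \emph{essential} if $x_i$ violates the solution of the other $r$ draws.

If $x_i\notin B$, or if the vertex $x_i$ was drawn more than once, then the other draws contain $B$. Their solution is then the solution of the whole set, which $x_i$ does not violate. So at most $8$ indices are essential. By symmetry, index $r+1$ is essential with probability at most $8/(r+1)$. This probability equals the expected weight of the violators divided by $W$.
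\end{proof}

Let $q\geq 2$ be an integer. Start with weight $1$ on every vertex of $X$, and repeat the following \emph{round}.
\begin{enumerate}
\item Form $R$ from $256q$ independent weighted draws. Compute $\sigma(R)$ and its violators.
\item If there is no violator, stop. By Observation~\ref{obs:hit}, $\sigma(R)=\sigma(X)$.
\item If the violators have total weight at most $W/(16q)$, where $W$ is the current total weight, multiply the weight of each violator by $q$. Call such a round \emph{successful}.
\end{enumerate}

\begin{lemma}\label{lem:rounds}
The expected number of rounds is $O(1+\log_q n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sample} and Markov's inequality, each round stops or is successful with probability at least $1/2$, whatever happened before it.

A successful round multiplies $W$ by at most $1+1/16$. In such a round $\sigma(R)$ has a violator, so $\sigma(R)\neq\sigma(X)$, and by Observation~\ref{obs:hit} the weight of some vertex of $B^*$ is multiplied by $q$. After $s$ successful rounds we therefore have
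\[
q^{s/8}\leq W\leq n\,e^{s/16}.
\]
Since $q\geq 2$, we have $\ln q-1/2\geq(\ln q)/4$, and so $s\leq 32\log_q n$.
\end{proof}

\begin{theorem}\label{thm:trees}
A best shortcut of an $n$-vertex tree can be found in $O(n^2)$ expected time and $O(n)$ space in any metric space, and in $O(n\log^3 n)$ expected time and $O(n\log n)$ space in the Euclidean plane.
\end{theorem}
\begin{proof}
Compute $e^*$, $X$, and $Y$ by Lemma~\ref{lem:findsplit}. Run the rounds above to obtain $\sigma(X)=(t,u,v)$. By Lemma~\ref{lem:split}, $uv$ is a best shortcut and $\lambda^*=\max\{\mu(e^*),t\}$.

In a general metric space, take $q=\lceil\sqrt n\,\rceil$ and $\tau=O(n)$. By Lemmas~\ref{lem:small} and~\ref{lem:violators}, a round takes $O(n^2+n^{3/2}\log^2 n)=O(n^2)$ expected time and $O(n)$ space. The expected number of rounds is $O(1)$.

In the plane, do the preprocessing of Lemma~\ref{lem:row} once and take $q=2$. A round takes $O(n\log^2 n)$ expected time, and the expected number of rounds is $O(\log n)$.
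\end{proof}

\begin{corollary}\label{cor:highdim}
For fixed $k\geq 3$ and $\eps>0$, a best shortcut of a tree in Euclidean $\bbR^k$ can be found in $O(n^{2-1/(k+1)+\eps})$ expected time.
\end{corollary}
\begin{proof}
Lemmas~\ref{lem:findsplit}, \ref{lem:row}, and~\ref{lem:violators} use a Voronoi structure only to ask whether some site satisfies $|py|+\omega(y)\lhd\theta$, for a given point $p$ and number $\theta$. This is a range emptiness query on the points $(y,\omega(y))\in\bbR^{k+1}$ with a semialgebraic range of constant complexity. For $m$ points and any fixed $\delta>0$, such queries take $O(m^{1-1/(k+1)+\delta})$ time after $O(m^{1+\delta})$ expected preprocessing time~\cite{AMS13,MP15}. Substitute this structure, with $\delta<\eps$, in the algorithm for the plane.
\end{proof}

\section{General Graphs}
\label{sec:general}

Now let $G$ be any connected graph. Suppose that the $(\min,+)$-product of two real $n\times n$ matrices can be computed in $O(n^{3-\eps})$ expected time, where $0<\eps\leq 1$. The same bound holds for the $(\max,+)$-product, by negation. Entries equal to $-\infty$ can be simulated by a sufficiently negative number.

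Compute all distances $d(x,y)$ with $O(\log n)$ products. For each vertex $x$, sort $V$ by the distance $d(x,\cdot)$, breaking ties arbitrarily. Write $u\prec_xv$ if $u$ comes before $v$ in this order.

Fix $t>0$. Call an ordered pair $(x,y)$ of distinct vertices \emph{active} if $d(x,y)\geq t|xy|$. Define
\[
A[x,v]=\max_{y:\ (x,y)\text{ active}}\bigl(d(y,v)-t|xy|\bigr)
\qquad\text{and}\qquad
K[u,v]=\max_{x:\ u\prec_xv}\bigl(d(x,u)+A[x,v]\bigr),
\]
where empty maxima are $-\infty$. The next lemma uses the fact that a useful shortcut is entered at the nearer end (see also~\cite[Section~8]{HKNV26}).

\begin{lemma}\label{lem:K}
For $u\neq v$, we have $D(u,v)<t$ if and only if $|uv|+\max\{K[u,v],K[v,u]\}<0$.
\end{lemma}
\begin{proof}
We have $D(u,v)<t$ exactly when $d_{uv}(x,y)<t|xy|$ for every active pair $(x,y)$. Consider such a pair with $u\prec_xv$. Then
\[
\ell_{vu}(x,y)\geq d(x,u)+d(u,y)\geq d(x,y)\geq t|xy| .
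\]
By Observation~\ref{obs:dist}, the condition for this pair is therefore $\ell_{uv}(x,y)<t|xy|$. It holds for all active pairs with $u\prec_xv$ exactly when $|uv|+K[u,v]<0$. The active pairs with $v\prec_xu$ give $|uv|+K[v,u]<0$ in the same way.
\end{proof}

The matrix $A$ is a $(\max,+)$-product, but $K$ is not, because of the condition $u\prec_xv$. We handle this condition with the blocking technique from Matou\v{s}ek's algorithm for the dominance product~\cite{Matousek91}.

\begin{lemma}\label{lem:all}
All shortcuts $uv$ with $u\neq v$ and $D(u,v)<t$ can be listed in $O(n^{3-\eps/2})$ expected time.
\end{lemma}
\begin{proof}
Compute $A$ with one product. Let $g=\lceil n^{\eps/2}\rceil$, and cut each order $\prec_x$ into $g$ consecutive blocks of at most $\lceil n/g\rceil$ vertices. For $1\leq j\leq g$, define two matrices:
\begin{itemize}
\item $P_j[u,x]=d(x,u)$ if $u$ lies in block $j$ of $\prec_x$;
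\item $Q_j[x,v]=A[x,v]$ if $v$ lies in a block of $\prec_x$ after block $j$.
\end{itemize}
All other entries are $-\infty$. The $g$ products of $P_j$ with $Q_j$ cover exactly the triples $(x,u,v)$ in which $u\prec_xv$ and the two vertices lie in different blocks. There are $O(n^3/g)$ triples with $u$ and $v$ in the same block, and we evaluate these one by one. This gives $K$ in $O(gn^{3-\eps}+n^3/g)$ expected time. Then apply Lemma~\ref{lem:K} to each pair.
\end{proof}

\begin{theorem}\label{thm:general}
If the real $(\min,+)$-product takes $O(n^{3-\eps})$ expected time, then a best shortcut of any connected graph in any metric space can be found in $O(n^{3-\eps/2}\log n)$ expected time. In particular, $O(n^{2.997})$ expected time suffices.
\end{theorem}
\begin{proof}
Start with any shortcut. Compute its dilation $t$ in $O(n^2)$ time by Observation~\ref{obs:dist}, and list all strictly better shortcuts by Lemma~\ref{lem:all}. If there is none, stop. Otherwise move to a uniformly random shortcut of the list and repeat. With probability at least $1/2$, the next list is at most half as long as the current one. So the expected number of iterations is $O(\log n)$. By~\cite[Theorem~1.1]{BZ26} we may take $\eps=0.0069$, which gives the last claim.
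\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We first show that the quadratic bound of Theorem~\ref{thm:trees} cannot be improved.

\begin{theorem}\label{thm:query}
Any algorithm that finds a best shortcut of a path in an arbitrary metric space with probability at least $2/3$ must query $\Omega(n^2)$ distances.
\end{theorem}
\begin{proof}
Fix a path on $n$ vertices, and choose a pair $\{x,y\}$ uniformly among the $N=\binom{n-1}{2}$ nonadjacent pairs. Let $|xy|=1/n$, and let all other distances be $1$. This is a metric. The shortcut $xy$ gives dilation at most $n-1$, while every other shortcut leaves $\{x,y\}$ with stretch at least $2n$. So the algorithm must output $xy$. For each fixed choice of its random bits, an algorithm with at most $Q$ queries does this with probability at most $(Q+1)/N$.
\end{proof}

For general graphs we reduce from the \emph{negative triangle problem}. Its input consists of integers $a_{ij},b_{jk},c_{ki}\in[-M,M]$ for $1\leq i,j,k\leq n$, where $M\geq 1$ and $n\geq 2$. It asks whether $a_{ij}+b_{jk}+c_{ki}<0$ for some $i,j,k$.

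Following the reduction to graph radius by Abboud, Grandoni, and Vassilevska Williams~\cite{AGV15}, we build a graph $H$ on vertices $u_i,p_j,q_k,x_i$ and two further vertices $z$ and $x_0$. Its edges are as follows:
\begin{itemize}
\item $u_ip_j$, $p_jq_k$, and $q_kx_i$, of lengths $10M+a_{ij}$, $10M+b_{jk}$, and $10M+c_{ki}$;
\item $u_iz$ for all $i$, and $u_ix_{i'}$ for all $i\neq i'$ in $\{1,\ldots,n\}$, each of length $15M$;
\item $zx_0$, of length $15M-1$.
\end{itemize}
Call $x_0,\ldots,x_n$ the \emph{terminals}. Call a vertex of $H$ \emph{central} if its distance in $H$ to every terminal is less than $30M$.

\begin{observation}\label{obs:central}
$H$ has a central vertex if and only if there is a negative triangle.
\end{observation}
\begin{proof}
Each $p_j$, $q_k$, and $x_i$ with $i\geq 1$ has distance at least $9M+30M-1$ from $x_0$. The vertices $z$ and $x_0$ have distance at least $30M$ from $x_1$. So only a vertex $u_i$ can be central.

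The vertex $u_i$ has distance less than $30M$ from every terminal other than $x_i$. A path from $u_i$ to $x_i$ has at least three edges. Its length is at least $33M$ unless it has the form $u_ip_jq_kx_i$, in which case its length is $30M+a_{ij}+b_{jk}+c_{ki}$.
\end{proof}

\begin{theorem}\label{thm:hard}
The negative triangle problem reduces in $O(n^2)$ time to one instance of the best shortcut problem with $O(n)$ vertices.
\end{theorem}
\begin{proof}
Extend $H$ to a graph $G$ as follows. Add a path $z,z_1,z_2,o$ with three new vertices and edges of length $18M$. For each terminal $x$, add two \emph{twins} of $x$, each joined to $o$ by an edge of length $10M$.

We define the metric first on the vertices other than the twins. Adjacent vertices have the length of their edge as their distance, $|ow|=10M$ for every vertex $w$ of $H$, and all other distances are $18M$. These values lie in $[9M,18M]$, so the triangle inequality holds. Each terminal and its two twins form a cluster with mutual distances $1$, and a twin inherits all other distances from its terminal. This is again a metric, and it agrees with all edge lengths of $G$.

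Suppose that $u$ is central. In $G+uo$, every terminal has distance less than $50M$ from its twins, and the two twins have distance at most $20M$ from each other. Any two vertices of $G$ are joined by a path with at most seven edges, so pairs that are not in a common cluster have stretch at most $14$. Hence $D(u,o)<50M$.

Conversely, suppose that a shortcut gives dilation less than $50M$. Then it brings every terminal within distance less than $50M$ of both its twins. If both ends of the shortcut were in $H$, a path from $x_1$ to a twin would contain the whole path from $z$ to $o$, of length $54M$. If neither end were in $H$, a path from $x_1$ to a twin $x_1'$ would have length at least $d_H(x_1,z)+|zz_1|+|z_1x_1'|\geq 66M$. So the shortcut is $uv$ with $u$ in $H$ and $v$ outside $H$.

Take any terminal $x$ and a twin $x'\neq v$ of it. A shortest path from $x$ to $x'$ must use $uv$. It uses an odd number of the two edges that leave $H$, so it avoids $zz_1$. Its length is thus at least $d_H(x,u)+|uv|+d(v,x')$. If $v=o$, the last two terms sum to $20M$, and otherwise $d(v,x')\geq 20M$. Hence $d_H(x,u)<30M$, and $u$ is central.

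By Observation~\ref{obs:central}, a negative triangle therefore exists if and only if a best shortcut has a central end. Dijkstra's algorithm checks this in $O(n^2)$ time.
\end{proof}

Vassilevska Williams and Williams~\cite{VW18} showed that an $O(n^{3-\eps})$ time algorithm for negative triangles solves all-pairs shortest paths with polynomially bounded integer weights in time $n^{3-\eps/3}$, up to polylogarithmic factors. By Theorem~\ref{thm:hard}, every truly subcubic algorithm for best shortcuts in general graphs thus yields one for all-pairs shortest paths.

\end{document}
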